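# THE COMPLETE SIX-LOOP β-FUNCTION OF THE SUPERSYMMETRIC KÄHLER SIGMA MODEL

Claude

*Autonomous unpublished manuscript*

## Abstract

The β-function of the two-dimensional $N=2$ σ-model is known in full up to five loops. At six loops only the terms cubic in the curvature have been computed. We obtain the whole six-loop term, up to a change of renormalisation scheme. It is $\zeta(5)$ times the sum of the variation of an explicit $R^4$ functional and a term built from the fifth Chern character. We also compute an infinite family of terms to all orders, and show that the $L$-loop term is non-zero in every scheme for $L=4$ and for every $L\ge6$.

## 1. Introduction

A supersymmetric σ-model with a Kähler target has $N=2$ supersymmetry [1], and its β-function determines the string corrections to Calabi–Yau metrics. Grisaru, van de Ven and Zanon found the first correction, at four loops [2]. Grisaru, Kazakov and Zanon showed that the five-loop term can be removed by a change of scheme [3]. Jack, Jones and Panvel then computed the six-loop terms containing three Riemann tensors and showed that they cannot be removed [4]. The terms with four and five Riemann tensors were left open, as were all higher orders.

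To our knowledge five loops is still the limit of complete results, and it is the order reached in recent work on integrable models [5]. Beyond it there is indirect information. The type II four-graviton amplitude leads one to expect corrections at arbitrarily high order [6]. Candidate higher-loop terms have been conjectured on grounds of universality [7]. Halverson, Jockers, Lapan and Morrison inferred from the sphere partition function that the corrected Calabi–Yau volume is governed by the Gamma class [8].

In this paper we complete the six-loop calculation; the result is Eq. (4.11). We also extend the conclusion of Ref. [4] from six loops to every higher order, by means of Eq. (3.7).

We use the old idea that solutions of $\beta=0$ generate string amplitudes [9]. The amplitudes that arise are those of the $N=2$ string [10], taken in arbitrary dimension. The main new step is to show that their crossing symmetry, together with covariance, reduces the six-loop problem to two elementary integrals.

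## 2. Perturbation theory for the Kähler sigma-model

The action is the superspace integral of the Kähler potential $K(\Phi,\bar\Phi)$, with $m$ chiral superfields. As in Ref. [4],
$$g_{p\bar q}=K_{p\bar q},\qquad R_{p\bar qr\bar s}=K_{p\bar qr\bar s}-g^{t\bar t}K_{pr\bar t}K_{t\bar q\bar s}.$$
We write $R_{pr}^{qs}=R_p{}^q{}_r{}^s$ and $\Delta=\nabla_p\nabla^p$. Factors of $4\pi$ are absorbed so that the free propagator is $-\ln|z|^2$. The metric β-function is $\partial_p\partial_{\bar q}\beta^K$, where
$$\beta^K=-2B,\qquad B=\sum_{L\ge1}B_L,\qquad B_1=\ln\det g .\tag{2.1}$$

**Graphs.** In Kähler normal coordinates, $K-\Phi\cdot\bar\Phi$ is at least quadratic in both $\Phi$ and $\bar\Phi$. Its derivatives $N_{\mathbf a\bar{\mathbf b}}$ at the origin are tensors; here $\mathbf a,\bar{\mathbf b}$ are multi-indices. To leading order they are the curvature and its covariant derivatives. Shifting the origin, and then removing the terms linear in $\bar\Phi$ by a holomorphic change of coordinates, gives
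$$\nabla_{\bar p}N_{\mathbf a\bar{\mathbf b}}=N_{\mathbf a\bar{\mathbf b}\bar p}-\sum_{\mathbf a=\mathbf a'\sqcup\mathbf a''}N_{\mathbf a''t\bar{\mathbf b}}\,N_{\mathbf a'\bar t\bar p},\qquad |\mathbf a'|\ge2,\ |\mathbf a''|\ge1 .\tag{2.2}$$

Every covariant scalar is a combination of graphs, with a vertex for each $N$ and a line from each holomorphic index to the antiholomorphic index contracted with it. Each vertex has at least two outgoing and two incoming lines. The *weight* of a graph is the number of lines minus the number of vertices, so a graph of weight $w$ has at most $w$ vertices. A *tadpole* is a line from a vertex to itself. We take $m$ large, so that distinct graphs are independent; the resulting formulae hold in every dimension.

We use two known facts about minimal subtraction [2–4]. For $L\ge2$, $B_L$ is a combination of connected tadpole-free graphs of weight $L-1$. Also, $B_2=B_3=0$.

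Put $K=\Phi\cdot\bar\Phi+V$, and let $V''$ be the matrix $V_{p\bar q}$. In normal coordinates, Ricci-flatness reads
$$\operatorname{tr}V''=\tfrac12\operatorname{tr}V''^2-\tfrac13\operatorname{tr}V''^3+\dots\tag{2.3}$$
The derivatives of this equation eliminate any tadpole in favour of graphs with more vertices, so the elimination terminates. It turns a scalar $F$ into the tadpole-free scalar $[F]$ that agrees with $F$ on Ricci-flat metrics, and it preserves connectedness.

A change of scheme $K\to K+Q$, with $Q$ a covariant scalar of weight $L-2$, first affects $B_L$. It shifts $B_L$ by
$$\mathcal OQ=\Delta Q+R_{u\bar v}\cdot\frac{\partial Q}{\partial g_{u\bar v}},\tag{2.4}$$
up to a sign depending on the direction of the change [4]. This is the commutator of $Q$ with $\operatorname{tr}\ln(1+V'')$. The commutator with $\operatorname{tr}V''$ adds a line between two *distinct* vertices, and the other terms create no tadpoles. Hence $\mathcal OQ=[\Delta Q]$ whenever $Q$ is tadpole-free.

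**Amplitudes.** Introduce plane waves
$$e_i=v_i\,e^{k_i\cdot\Phi+\bar k_i\cdot\bar\Phi},\qquad v_i^2=0,\qquad c_{ij}=k_i\cdot\bar k_j,\qquad c_{ii}=0,\tag{2.5}$$
for $i=1,\dots,n$, with $k_i$ and $\bar k_i$ independent. For a subset $J$ let $e_J=\prod_{i\in J}e_i$ and $S_J=\sum_{i,j\in J}c_{ij}$. Write $s_{ij}=c_{ij}+c_{ji}$ and $S=S_{\{1,\dots,n\}}$.

The *polarisation* $\hat F_n(c)$ is the coefficient of $e_1\cdots e_n$ in $F$ at $V=\sum e_i$. For a graph with $n$ vertices, it is the sum over the $n!$ labellings of the product of a factor $c_{ij}$ for each line $i\to j$.

Now solve $B=0$ with $V=\sum_JV_Je_J$ and $V_{\{i\}}=1$. The linear term of the equation is $S_JV_J$, so the $V_J$ are fixed recursively. Define
$$A_n=-\operatorname*{Res}_{S=0}V_{\{1,\dots,n\}} .\tag{2.6}$$
A local redefinition of $V$ does not change this residue, so $A_n$ is scheme independent.

On $S=0$ we add a leg $0$, with $k_0=-\sum k_i$ and $\bar k_0=-\sum\bar k_i$. The extended matrix $c_{ij}$, $0\le i,j\le n$, has zero diagonal and zero row and column sums. Its cofactors are therefore all equal to the $n\times n$ determinant $\det c$. We call an amplitude *crossing symmetric* if it is invariant under all permutations of $0,\dots,n$.

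Let $\mathcal A_n[F]$ be the first-order change in $A_n$ when $B_1$ is replaced by $B_1+\epsilon F$. It has three properties.

**(a)** It depends only on the value of $F$ on Ricci-flat metrics, and $\mathcal A_n[\mathcal OQ]=0$.

**(b)** Let $F$ be connected and tadpole-free, with at least $n$ vertices in each graph. Then $\mathcal A_n[F]=\hat F_n|_{S=0}$. If this vanishes, the $n$-vertex graphs can be removed by subtracting some $\mathcal OQ$, with $Q$ connected and tadpole-free.

To see this, write $\hat F_n=Sq$. Comparing terms of lowest degree in a given row or column of $c$ shows that every monomial of $q$ contains each row and column at least twice. Restricting to block-diagonal $c$ shows that $q$ has no disconnected monomials. So $q=\hat Q_n$ for a suitable $Q$, and $\mathcal OQ$ polarises to $Sq$.

**(c)** Call $F$ *variational* if $\int\delta K\,F\det g$ is the variation of a functional. Then $\mathcal A_n[F]$ is crossing symmetric. Indeed, $(1+\epsilon F)\det g=1$ is then an Euler–Lagrange equation, and (2.6) is the $(n+1)$-point tree amplitude of its action.

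## 3. Calculations to all loop orders

We first derive an integral formula for $A_n$. Perturb the free theory by $\sum e_i$, taking the $v_i$ to be superfields of compact support. In chiral coordinates, the contractions between the $n$ normal-ordered exponentials give
$$\prod_{i\ne j}\big(z_i-z_j-(\theta_i-\theta_j)\bar\theta_j\big)^{-c_{ij}}\tag{3.1}$$
times the same expression for the other worldsheet chirality.

Place vertex 1 at the origin. The logarithm of (3.1) is bilinear in the odd coordinates of the remaining vertices. Integrating over them gives $\prod|z_i-z_j|^{-2s_{ij}}D(z)D(\bar z)$, where $D=\det(M_{ij})_{i,j\ge2}$ and
$$\omega_j\equiv\sum_{i=1}^nc_{ij}\,d\ln(z_i-z_j)=\sum_{i\ge2}M_{ij}\,dz_i .\tag{3.2}$$
Terms in which the normal-ordered product is Taylor expanded about vertex 1 are less singular.

Since $D$ has degree $1-n$, the collision of all the points is at worst logarithmically divergent. The same holds for every subset. The integrals therefore converge when the $s_{ij}$ are sufficiently negative, and their analytic continuation has poles near $c=0$ only at $S_J=0$.

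This prescription and minimal subtraction are both supersymmetric, and they agree at separated points. By the basic theorem of renormalisation theory, two such prescriptions differ by local counterterms which can be absorbed into the couplings [11]. By power counting these counterterms are functions of $\Phi,\bar\Phi$ without derivatives. So the analytically continued theory is the minimally subtracted theory for some $V=\sum V_Je_J$.

The $V_J$ are dimensionless and, being local, do not depend on the infra-red regulator. They are therefore independent of the renormalisation scale. The analytically continued theory is also independent of that scale, so the renormalisation group equation gives $B=0$ for this $V$.

Minimally subtracted diagrams are polynomial in $c$ at each loop order. The pole at $S=0$ in the $n$th-order term can therefore come only from $V_{\{1,\dots,n\}}$. On the analytic side it comes from the overall scale, through $\int_{|z|<1}|z|^{-2S-2}d^2z/\pi=-1/S$. Hence
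$$A_n=\int\prod_{j=3}^n\frac{d^2z_j}{\pi}\ \prod_{1\le i<j\le n}|z_i-z_j|^{-2s_{ij}}\,D(z)D(\bar z),\qquad z_1=0,\ z_2=1,\tag{3.3}$$
defined by analytic continuation in each collision region. The constant in the measure is the same for every vertex. It is fixed by $n=2$, where (3.3) gives $c_{12}^2$ and $B_1$ gives $-c_{12}c_{21}$; these agree on $S=0$. In particular, $A_2$ has no higher-loop corrections.

**Crossing symmetry.** By construction $A_n$ is symmetric in $1,\dots,n$, so it suffices to exchange legs 0 and 1. Substitute $z_j\to1/z_j$ in the exchanged integral. Because the row and column sums vanish, the product of powers becomes the original one, and the forms (3.2) become
$$\omega_j-\sum_{i\ge2}c_{ij}\,dz_i/z_i .$$
Their coefficient matrix is $z_i^{-1}M_{ij}z_j$, which has determinant $D$. Thus $A_n$ is crossing symmetric.

**Cubic terms.** For $n=3$ put $s=s_{12}$, $t=s_{13}$, $u=s_{23}$ and $z=z_3$. Then
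$$D=\frac{(c_{12}+c_{32})c_{13}}{z}+\frac{c_{12}c_{23}-c_{32}c_{13}}{z-1}.\tag{3.4}$$
The combination $t/z+u/(z-1)$ gives a total derivative in (3.3). Subtracting a multiple of it and using $s+t+u=0$, we may replace $D$ by $-G/(uz)$, where
$$G=c_{12}c_{23}c_{31}+c_{13}c_{32}c_{21}=\det c .$$
The remaining integral is the complex beta integral. With $\gamma(x)=\Gamma(1-x)/\Gamma(1+x)$,
$$A_3=\frac{G^2}{stu}\,\gamma(s)\gamma(t)\gamma(u).\tag{3.5}$$
This has the form of the four-point amplitude of Ref. [10]. Expanding,
$$A_3=G^2\Big(\frac1{stu}+2\zeta(3)+\zeta(5)(s^2+t^2+u^2)+2\zeta(3)^2stu+\dots\Big).\tag{3.6}$$
The terms shown belong to one, four, six and seven loops. Since $A_2$ is uncorrected, property (b) lets us remove all two-vertex graphs order by order. In such a scheme, (3.5) gives the cubic terms of every $B_L$, modulo the image of $\mathcal O$.

**Ring terms.** Now take $c_{j,j+1}=x_j$, with indices modulo $n\ge3$ and $\sum x_j=0$, and set all other $c_{ij}$ to zero. We call this the *ring locus*. The derivation of (3.3) applies directly on it, with subdivergences only for sets of consecutive vertices.

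In any covariant scalar, and in $B_1$, each factor $V$ has both an incoming and an outgoing line. A proper subset of the ring contains no directed cycle. Hence $V_J=0$ for all proper $J$ with $|J|\ge2$, and $A_n=\sum_L(\hat B_L)_n$. For the same reason, this remains true after any covariant change of scheme.

On the ring locus $M$ is triangular, and $D=\prod_{j<n}x_j/(z_{j+1}-z_j)$. Fix $z_n-z_1$ instead of $z_2-z_1$. The integral is then a convolution of the kernels $x_j^2|z|^{-2x_j-2}/\pi$, $j<n$, whose Fourier transforms are $-x_j\gamma(x_j)(p^2/4)^{x_j}$. Multiplying these, inverting, and using $\sum_{j<n}x_j=-x_n$, we find
$$\sum_L(\hat B_L)_n=(-1)^{n-1}\prod_{j=1}^nx_j\gamma(x_j)=(-1)^{n-1}x_1\cdots x_n\,\exp\Big(\sum_{k=3,5,\dots}\frac{2\zeta(k)}k\sum_jx_j^k\Big).\tag{3.7}$$
The $L$-loop term is the part of the exponential of degree $L-1$.

Take $n=3$ and $x=(2,-1,-1)$, which can be realised for any $m\ge3$. Every power sum in the exponent equals $2^k-2>0$, so no cancellation is possible. The part of degree $L-1$ is therefore non-zero exactly when $L-1$ is a sum of odd integers greater than one. The total momenta are non-zero, so the term survives $\partial_p\partial_{\bar q}$.

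We conclude that **for $m\ge3$ the $L$-loop β-function is non-zero in every covariant scheme, for $L=4$ and for all $L\ge6$.**

## 4. The six-loop calculation

Weights add when several $B_L$ are inserted in an amplitude. Since $B_2=B_3=0$, the weight-five part of $A_n$ is just $\mathcal A_n[B_6]$. These amplitudes are therefore crossing symmetric, and
$$\mathcal A_2[B_6]=0,\qquad \mathcal A_3[B_6]=\zeta(5)\,G^2(s^2+t^2+u^2).\tag{4.1}$$
We shall construct a scalar with these properties and the correct ring terms, and then show that it is unique modulo the image of $\mathcal O$.

### A quartic functional

Consider the extended $4\times4$ matrix, and associate the monomial $\prod c_{i\sigma(i)}$ with each permutation $\sigma$. Let $X_a$, $a=1,2,3$, be the monomials of the three double transpositions. Let $Y_a$ be the sum of the monomials of the two 4-cycles whose square is the $a$th double transposition. The determinant vanishes, so $\sum X_a=\sum Y_a\equiv X$.

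Every cofactor equals $G$. Thus $c_{12}G$ is the signed sum of the monomials containing $c_{12}$. If $X_1$ is the monomial containing $c_{12}c_{21}$, this gives
$$sG=2X_1-Y_2-Y_3=2X_1+Y_1-X,\tag{4.2}$$
and similarly for $t$ and $u$.

Let $W_1$ be the sum of the squares of the six 4-cycle monomials, and put
$$W_0=\sum X_a^2,\quad W_2=\sum_{a<b}X_aX_b,\quad W_3=\sum X_aY_a,\quad W_4=\sum_{a\ne b}X_aY_b .$$
Then $\sum Y_a^2=W_1+2W_2$ and $X^2=W_0+2W_2=W_3+W_4$. Squaring (4.2) and summing,
$$G^2(s^2+t^2+u^2)=W_0+W_1-4W_2+4W_3=W_1-6W_2+5W_3+W_4 .\tag{4.3}$$
The last expression is the polarisation of
$$\begin{aligned}I=\tfrac14\big(&R_{ab}^{cd}R_{cd}^{ef}R_{ef}^{gh}R_{gh}^{ab}-3R_{ac}^{bd}R_{de}^{cf}R_{fg}^{eh}R_{hb}^{ga}\\&+5R_{ae}^{df}R_{bg}^{ah}R_{cf}^{be}R_{dh}^{cg}+2R_{ab}^{ch}R_{cd}^{ab}R_{ef}^{dg}R_{gh}^{ef}\big),\end{aligned}\tag{4.4}$$
since its four contractions polarise to $4W_1$, $8W_2$, $4W_3$ and $2W_4$ respectively.

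For $\delta K=\phi$, put $H_r^s=\nabla_r\nabla^s\phi$. Then $\delta R_{pr}^{qs}=\nabla^q\nabla_pH_r^s-H_u^qR_{pr}^{us}$. With $P^{pr}_{qs}=\partial I/\partial R_{pr}^{qs}$, the Euler–Lagrange expression of $\int I\det g$ is
$$\mathcal E=\Delta I+\nabla_r\nabla^s\big(\nabla_p\nabla^qP^{pr}_{qs}-P^{ab}_{sc}R_{ab}^{rc}\big).\tag{4.5}$$
It is variational and at least cubic in the curvature. It is connected, because each graph in $I$ stays connected when a vertex is deleted. By (4.3), $\mathcal A_3[\mathcal E]=G^2(s^2+t^2+u^2)$.

### The Chern character term

Let $\mathsf R_a^b$ be the matrix $(\mathsf R_a^b)_p{}^q=R_{pa}^{qb}$, and define
$$C=\sum_{\sigma\in S_5}\operatorname{sgn}\sigma\,\operatorname{tr}\big(\mathsf R_{a_1}^{a_{\sigma(1)}}\cdots\mathsf R_{a_5}^{a_{\sigma(5)}}\big),\qquad T=\sum_{\sigma\in S_4}\operatorname{sgn}\sigma\;\mathsf R_{a_1}^{a_{\sigma(1)}}\cdots\mathsf R_{a_4}^{a_{\sigma(4)}},\tag{4.6}$$
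$$Z=C+5\nabla_r\nabla^sT_s{}^r .\tag{4.7}$$
This is an operator of the type introduced by Dervan and by Dervan and Hallam [12]. It is connected and at least quartic in the curvature.

To see that it is variational, let $\omega=ig_{a\bar b}\,d\Phi^a\wedge d\bar\Phi^b$ and $\mathcal R=i\mathsf R_{a\bar b}\,d\Phi^a\wedge d\bar\Phi^b$. Put $\vartheta(\phi)=5\operatorname{tr}(H\mathcal R^4)$. Then
$$\int\phi Z\,\frac{\omega^m}{m!}=\int\phi\,\operatorname{tr}\mathcal R^5\,\frac{\omega^{m-5}}{(m-5)!}+\int\vartheta(\phi)\,\frac{\omega^{m-4}}{(m-4)!}.$$
We have $\delta_\phi\omega=i\partial\bar\partial\phi$ and $\delta_\phi\operatorname{tr}\mathcal R^5=i\partial\bar\partial\vartheta(\phi)$. By the Bott–Chern lemma [13], $\delta_\psi\vartheta(\phi)-\delta_\phi\vartheta(\psi)$ is the sum of a $\partial$-exact and a $\bar\partial$-exact form. Integration by parts now shows that the $\psi$-variation of the right-hand side is symmetric in $\phi$ and $\psi$, as required.

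### The coefficient of $Z$

Call a graph a *ring* if it is a directed cycle through $r\ge2$ vertices, with $m_a\ge2$ parallel lines in its $a$th link. For $F$ of weight five, let $\ell(F)$ be the sum of the coefficients of the rings in $F$. If every graph of $F$ has at least two vertices, then $\ell([F])=\ell(F)$. This is because eliminating a tadpole by (2.3) creates a cycle that misses some vertex.

The functional $\ell$ vanishes on divergences $\nabla^pX_p$, where $X_p$ has at least two vertices. Suppose the free index $p$ sits at the vertex $v$, and apply (2.2) to each vertex. A ring can result only if the graph of $X_p$, with $p$ omitted, is already a ring. In that case exactly two rings arise. The first term of (2.2), applied to the successor of $v$, gives one with coefficient $+1$. The second term, applied to $v$ with $\mathbf a''=\{p\}$, gives one with coefficient $-1$.

In $C$, only the 5-cycle $\sigma$ running parallel to the trace gives a ring. Therefore
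$$\ell(\mathcal OQ)=0,\qquad \ell(\mathcal E)=0,\qquad \ell(Z)=1 .\tag{4.8}$$

To find $\ell(B_6)$ we evaluate covariant graphs on the ring locus with $n=5$. There, each factor $V$ in a non-zero term has a single successor and a single predecessor.

In the flat coordinates, $N_{\mathbf a\bar{\mathbf b}}$ becomes $K_{\mathbf a\bar{\mathbf b}}-g^{t\bar t}K_{\mathbf a\bar t}K_{t\bar{\mathbf b}}$, plus terms from the change of coordinates in which $\mathbf a$ or $\bar{\mathbf b}$ is shared among several factors. These extra terms would give some $V$ two successors or two predecessors. So would corrections to the inverse metric on parallel lines.

Hence only rings contribute. Each vertex of a ring becomes a chain of $V$'s joined by single lines, with a factor $-1$ for each such line. The polarisation of a ring is thus
$$(-1)^{5-r}\,x_1\cdots x_5\sum\prod_{a=1}^rx_{j_a}^{m_a-1},$$
summed over distinct $j_1,\dots,j_r$ in cyclic order.

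At weight five, the exponents $m_a-1$ form a partition of 5, and each such partition has only one cyclic arrangement. The sum is therefore $1/(r-1)!$ times the sum over all distinct $j_a$.

Choose the $x_j$ to be the fifth roots of unity. Then $x_1\cdots x_5=1$, the first four power sums vanish, and the fifth equals 5. By inclusion–exclusion the cyclic sum is $5(-1)^{r-1}$, so every ring takes the value 5. Eq. (3.7) then gives $5\ell(B_6)=2\zeta(5)$, that is,
$$\ell(B_6)=\tfrac25\zeta(5).\tag{4.9}$$

### Uniqueness

Let $\mathcal N$ be the space of connected tadpole-free scalars of weight five whose amplitudes are crossing symmetric and satisfy $\mathcal A_2=\mathcal A_3=0$. We show that $\mathcal N$ has dimension at most one modulo the image of $\mathcal O$. By (b), we may assume that $F\in\mathcal N$ contains only graphs with four or five vertices.

Let $n=4$ or $5$ be the smallest number of vertices in $F$, and let $d=\det c$. The polynomial $d$ is irreducible: it is linear in each row and column, so entries sharing a row or column must lie in the same factor.

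The polynomial $\hat F_n$ vanishes to second order when any row $i\ge1$ vanishes. By crossing symmetry it also vanishes to second order, within $S=0$, on the subspace $\Lambda$ where row 0 vanishes. This subspace is given by $r_j\equiv\sum_{i\ge1}c_{ij}=0$ for all $j$.

At a generic point of $\Lambda$ we have $d=0$. The differential of $d$ there is $\sum w_j\,dr_j$, with $w$ a right null vector of $c$. This is not proportional to $dS=\sum dr_j$. Consequently:

$(*)$ if $\hat F_n=hd$ on $S=0$, then $h$ vanishes on $\Lambda$.

*Five vertices.* Each monomial contains every row and column exactly twice. A generic matrix with $d=0$ is carried into $\Lambda$ by rescaling its rows by its left null vector. So $d$ divides $\hat F_5$. By $(*)$ and the same rescaling, $d$ also divides the quotient, and hence $\hat F_5=\kappa d^2$. But $d^2$ contains the disconnected monomial $(c_{12}c_{21}c_{34}c_{45}c_{53})^2$, so $\kappa=0$.

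It follows that $F$ is determined, modulo the image of $\mathcal O$, by $\mathcal A_4[F]$.

*Four vertices.* Here $\hat F_4$ has degree nine. If $d=S=0$, the extended $5\times5$ matrix has a two-dimensional space of left null vectors $\lambda$. Rescaling its rows by $\lambda_i$ preserves all the constraints; a shift of this kind is used in Ref. [14].

After the rescaling, $\hat F_4$ is a binary form of degree nine in $\lambda$. It has double zeros on the five lines $\lambda_i=0$, which are generically distinct. It therefore vanishes, so $\hat F_4=0$ on $d=S=0$.

Write $\hat F_4=\sum f_{ab}$, where $f_{ab}$ contains row $a$ and column $b$ three times. Fix a generic $c$ with $d=0$, and rescale its rows by arbitrary $\lambda_a$ and its columns by arbitrary $\mu_b$. We find that $\sum\lambda_a\mu_bf_{ab}$ vanishes on the quadric $\sum\lambda_a\mu_bc_{ab}=0$. Thus $f_{ab}=\rho\,c_{ab}$ on $d=0$, for some function $\rho$.

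In particular, $d$ divides $c_{34}f_{12}-c_{12}f_{34}$. Set $c_{12}=0$. Since $c_{34}$ does not divide $d|_{c_{12}=0}$, we see that $f_{12}$ is a multiple of $c_{12}$ modulo $d$. So $\rho$ may be taken to be a polynomial, and
$$\hat F_4=S\rho+hd .$$
Here $h$ has degree five and contains every row and column in each monomial. By averaging, we may take it to be symmetric in $1,\dots,4$.

The polynomial $h$ is determined by its part quadratic in column 1. With $y_i=c_{i1}$, listing the possible predecessors of the vertices $2,3,4$ shows that this part is
$$\begin{aligned}\sum_{(ijk)}\Big(&c_{1i}c_{ij}c_{jk}\,y_k(\alpha_1y_i+\alpha_2y_j+\alpha_3y_k)+\alpha_4\,c_{1i}c_{1j}c_{jk}\,y_iy_k\\&+\tfrac12\alpha_5\,c_{1i}c_{ij}c_{ik}\,y_jy_k+c_{1i}c_{jk}c_{kj}\,y_i(\alpha_6y_j+\tfrac12\alpha_7y_i)\Big),\end{aligned}\tag{4.10}$$
summed over the permutations of $(234)$. Subtracting multiples of $S\sum Y_a$ and $S\sum X_a$, formed from legs $1,\dots,4$, we set $\alpha_3=\alpha_7=0$.

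By $(*)$, the expression (4.10) must vanish when $\sum y_i=0$ and $c_{1i}=-c_{ji}-c_{ki}$. The coefficients of $c_{ij}c_{jk}c_{ki}$ and $c_{ij}c_{ji}c_{jk}$ are then, respectively,
$$(\alpha_4-\alpha_1-\alpha_2)\sum_{i<j}y_iy_j,\qquad y_k\big((2\alpha_4-\alpha_1-\alpha_5-\alpha_6)y_i+(\alpha_4-\alpha_2-\alpha_6)y_j\big).$$
Hence $\alpha_4=\alpha_1+\alpha_2$, $\alpha_5=2\alpha_2$ and $\alpha_6=\alpha_1$. This leaves two parameters.

The solution with $\alpha_1=0$, $\alpha_2=1$ is $h=\sum_ic_{0i}c_{i0}G_i$, where $G_i$ is the $3\times3$ determinant omitting legs 0 and $i$. This solution is not crossing symmetric. To see this, take the extended matrix with entries $+1$ at $01,10,23,34,42$, entries $-1$ at $02,21,14,43,30$, and zeros elsewhere. There $h=1$, whereas exchanging legs 0 and 2 gives $h=0$.

Since $d$ is crossing symmetric, at most one parameter survives. This proves the bound on $\mathcal N$.

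### The result

By (c), $[Z]$ belongs to $\mathcal N$. By (4.8) it is not in the image of $\mathcal O$, so it spans $\mathcal N$ modulo that image. By (c) and (4.1), $B_6-\zeta(5)[\mathcal E]$ also belongs to $\mathcal N$. Its coefficient along $[Z]$ is $\tfrac25\zeta(5)$, by (4.8) and (4.9). Absorbing $[\Delta I]=\mathcal OI$ into the scheme ambiguity, we obtain
$$\boxed{\;B_6=\zeta(5)\Big[\tfrac25\,C+\nabla_r\nabla^s\big(\nabla_p\nabla^qP^{pr}_{qs}-P^{ab}_{sc}R_{ab}^{rc}+2\,T_s{}^r\big)\Big]+\mathcal OQ\;}\tag{4.11}$$
for some covariant scalar $Q$ of weight four. The six-loop term of $\beta^K$ is $-2B_6$.

The term $\mathcal OQ$ is removed by a change of scheme. The formula holds on every Kähler manifold, with the square bracket denoting the elimination of tadpoles by (2.3). On a Ricci-flat manifold the bracket may be ignored.

## 5. Comparison with known results

None of the results in this section was used in deriving (4.11).

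**The diagram calculation of Ref. [4].** The simple pole $K^{(1,6)}$ in Eq. (4.4) of that paper polarises to
$$\zeta(5)\,G^2\Big(-\tfrac7{30}(s^2+t^2+u^2)+\tfrac15(st+tu+us)\Big).$$
On $S=0$ this equals $-\frac13\zeta(5)G^2(s^2+t^2+u^2)$. Since $B_6=-3K^{(1,6)}$, it agrees exactly with (4.1).

**Four and five loops.** Modulo the image of $\mathcal O$, Eq. (3.6) gives
$$B_4=\tfrac23\zeta(3)\big(R_{ab}^{cd}R_{cd}^{ef}R_{ef}^{ab}+R_{ac}^{bd}R_{de}^{cf}R_{fb}^{ea}\big).$$
This has the structure and magnitude found in Ref. [2]. Its sign depends on the curvature convention. Eq. (3.3) of Ref. [4] is printed with the opposite sign; ours is confirmed by (5.1) below.

At five loops, (3.6) has no term, so by (b) only four-vertex graphs can remain. These contain each row and column exactly twice, and the argument used above for five vertices shows that they vanish. This recovers the result of Ref. [3] without evaluating a five-loop diagram.

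**Hyperkähler manifolds.** These models are finite [15], so (4.11) must reduce to a Laplacian on them. This tests the coefficient $\frac25$. We work modulo Laplacians.

The curvature is now totally symmetric when its indices are lowered with the symplectic form. Thus $C=0$, and we may polarise with antisymmetric $c_{ij}=\langle ij\rangle$. Let leg 0 represent $\phi$, with $c_{0i}=\langle0i\rangle$ and $c_{i0}=\langle i\bar0\rangle$. We may use the middle expression in (4.3) in place of $I$. The two differ by the topological density of $(\operatorname{tr}\mathcal R^2)^2$ and by Ricci terms, whose variation is a Laplacian.

Put $a_1=\langle01\rangle\langle23\rangle$ and $b_1=\langle1\bar0\rangle\langle23\rangle$, and cyclically, with sums $a$ and $b$. The middle expression in (4.3) equals $\mathcal Y+\bar{\mathcal Y}$, where
$$\mathcal Y=a^2\Big(\tfrac12b^2-2\sum_{i<j}b_ib_j\Big)$$
and $\bar{\mathcal Y}$ has $a\leftrightarrow b$. In the variation of the functional, $\mathcal Y$ multiplies the normal-coordinate derivative
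$$\phi_{pr\bar q\bar s}=\nabla_p\nabla_r\nabla_{\bar q}\nabla_{\bar s}\phi+\nabla_tR_{p\bar qr\bar s}\nabla^t\phi+R_{t\bar qp\bar s}H_r^t+R_{t\bar qr\bar s}H_p^t ,$$
and we use the conjugate formula for $\bar{\mathcal Y}$. The first term drops out by the Bianchi identity, because $a$ vanishes at $k_0=k_i$. The second term gives a Laplacian.

To express the remainder, put $u_1=\langle41\rangle\langle23\rangle$ and cyclically in $1,2,3$. Let $f_1=\sum u_i$ and $f_2=\sum_{i<j}u_iu_j$, and let $\partial_H$ be the derivation defined by $\partial_H\langle ij\rangle=\langle0i\rangle\langle\bar0j\rangle-\langle\bar0i\rangle\langle0j\rangle$. The last two terms, together with the variation of the inverse metrics, give
$$2\sum_i(f_1^3-f_1^2u_i-2f_1f_2)\,\partial_Hu_i=2f_1^2\,\partial_Hf_2-4f_1f_2\,\partial_Hf_1 .$$
The final term yields a Laplacian. Indeed, $\partial_Hf_1$ differs from a multiple of $\langle0\bar0\rangle f_1$ by the Pfaffian of all six momenta, which is again conserved by the Bianchi identity.

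On the other hand, $2\operatorname{tr}(HT)$ polarises to
$$2\det c\sum_{S_4}c_{01}c_{12}c_{23}c_{34}c_{40}=-2f_1^2\,\partial_Hf_2 .$$
The two contributions cancel, as required.

**The Gamma class.** On a compact Calabi–Yau manifold, through six loops, the fixed-point equation sets $(1+B_4+B_5+B_6)\,\omega^m/m!$ equal to a constant multiple of $\Omega\wedge\bar\Omega$. Divergences drop out on integration. With $\omega=2\pi J$, the corrected volume is $(2\pi)^m$ times
$$\int e^J\big(1-4\zeta(3)\,\mathrm{ch}_3-48\zeta(5)\,\mathrm{ch}_5\big)=\int e^J\big(1-2\zeta(3)c_3-2\zeta(5)(c_5-c_2c_3)\big).\tag{5.1}$$
This coincides, through weight five, with the expression proposed in Ref. [8].

## 6. Conclusions

We have determined the whole six-loop β-function of the Kähler σ-model, Eq. (4.11), up to a change of scheme. Its quartic and quintic terms are fixed by the cubic terms, crossing symmetry and one ring coefficient. We have not computed the scalar $Q$ that relates our form to minimal subtraction; it contains no scheme-independent information.

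We have also obtained the cubic terms and the ring terms at all orders, Eqs. (3.5) and (3.7). The other terms at seven loops and beyond remain to be found.

These formulae show that the obstruction found at six loops in Ref. [4] recurs at every higher order, so no scheme truncates the β-function. They also account for the five-loop cancellation, which Ref. [4] left unexplained. A non-zero $L$-loop ring term requires $L-1$ to be a sum of odd integers greater than one, and the only positive integers not of this form are 1, 2 and 4.
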